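\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\varepsilon}
\newcommand{\zz}{\zeta}
\newcommand{\M}{\mathcal M}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Y}{\mathcal Y}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem*{hyp}{Hypothesis (H)}
\numberwithin{equation}{section}

\begin{document}
\title{Invariant manifolds for a singular ordinary differential equation:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $dU/dt=F(U)/\zz(U)$ near a common zero of the $C^r$ functions $F$ and $\zz$. Under several conditions on the set $\{\zz=0\}$, Bianchini and Spinolo constructed a center stable and a uniformly stable manifold whose solutions never reach that set. We construct both manifolds assuming only that the equation is non singular on a center manifold of $F$, and we prove that this assumption is necessary for a splitting into slow and fast dynamics. We obtain the optimal integer regularity of the manifolds and the optimal range of decay rates. Under a transversality assumption, we then show that one sign condition is necessary and sufficient for the solutions to remain $C^r$, possibly crossing $\{\zz=0\}$. Together with a second sign condition, it is necessary and sufficient for them to avoid $\{\zz=0\}$. For the viscous profiles of a class of hyperbolic-parabolic systems both conditions are explicit.

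\medskip
\noindent{\bf Key words:} singular ordinary differential equation, center stable manifold, uniformly stable manifold, viscous profiles.
\end{abstract}

\section{Introduction}
This paper deals with the singular equation
\begin{equation}\label{e:sing}
\frac{dU}{dt}=\frac{F(U)}{\zz(U)},\qquad U\in\R^N,
\end{equation}
near the origin. The vector field $F$ and the scalar function $\zz$ are of class $C^r$, $2\le r<\infty$, with $F(0)=0$ and $\zz(0)=0$. A right hand side $\phi_s/\zz+\phi_{ns}$ corresponds to $F=\phi_s+\zz\phi_{ns}$. The change of time $dt=\zz\,d\tau$ turns \eqref{e:sing} into
\begin{equation}\label{e:reg}
\dot U:=\frac{dU}{d\tau}=F(U).
\end{equation}
By a \emph{solution} we mean a solution of \eqref{e:sing} with $\zz>0$, and by an \emph{orbit} a solution of \eqref{e:reg}. The case $\zz<0$ is covered by changing the signs of $F$ and $\zz$.

If $\zz$ is constant along orbits, it is a small parameter and one is in the setting of geometric singular perturbation theory, see Fenichel \cite{Fen} and Jones \cite{Jones}. Otherwise a solution may run into the singular set $\Sg=\{\zz=0\}$. We say that a solution $U:[0,T[\,\to B_\delta=\{|U|<\delta\}$ \emph{breaks down} if $T<\infty$ and $\liminf_{t\to T}\zz(U(t))=0$. For an invariant set $\M\subseteq B_\delta$ we consider the property
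\begin{center}
{\bf (P)} no solution lying on $\M$ breaks down.
\end{center}
Under (P), a solution on $\M$ either leaves $B_\delta$ or is global. In the second case $t\mapsto\tau$ is a diffeomorphism of $[0,\infty[$, because $\zz$ is bounded.

Bianchini and Spinolo \cite{BS} studied \eqref{e:sing} under the following assumptions.
\begin{enumerate}
\item $\nabla\zz(0)\ne0$, and a curve $E$ of equilibria of $F$ crosses $\Sg$ transversally at $0$.
\item $F=0$ on $\M^0\cap\Sg$, for every center manifold $\M^0$ of \eqref{e:reg}.
\item $\nabla\zz\cdot F=0$ on $\Sg$.
\item The function $(\nabla\zz\cdot F)/\zz$ vanishes at the equilibria of $F$ in $\Sg$.
\end{enumerate}
Their Theorem 1.1 provides a center stable manifold $\M^{cs}$ and a uniformly stable manifold $\M^s$ relative to $E$, of class $C^1$, on which (P) holds. The orbits on them split into a slow part, a fast part and an interaction term. The interaction term decays like $e^{-c\tau/4}$, where $c$ is less than
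$$
\gamma=\min\{-\mathrm{Re}\,\lambda:\ \lambda\text{ eigenvalue of }DF(0),\ \mathrm{Re}\,\lambda<0\}\qquad(\min\emptyset=+\infty).
$$
The announcement \cite{BS2} assumes $C^3$ data and also states that $\M^s$ contains the solutions converging exponentially to $E$. The method was later applied to characteristic boundary layers in \cite{BS3}; see also \cite{AMS}. We know of no later weakening of assumptions 1--4. Solutions passing through the singular set have been constructed for certain differential-algebraic equations by Beardmore and Laister \cite{BL}.

Our aim is to determine what each conclusion of \cite{BS} really requires. The main result is summarized below. The precise statements are Theorems \ref{t:man} and \ref{t:crit}.

\begin{teo}\label{t:main}
Assume that on some center manifold $\M^0$ of \eqref{e:reg} one has $F=\zz f$, with $f$ a tangent vector field of class $C^{r-1}$.

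{\rm (A)} If $f(0)\neq0$, no small solution is global. If $f(0)=0$, there is a locally invariant $C^{r-1}$ manifold $\M^{cs}$ containing all small global solutions. Every $C^{r-1}$ manifold $E\ni0$ of zeros of $f$ has a uniformly stable manifold $\M^s\subseteq\M^{cs}$, which is $C^{r-1}$ if $f\in C^{r-1,\alpha}$ for some $\alpha>0$. Given any $c<\gamma$, the orbits on $\M^{cs}$ close to $0$ split as $U=U_{sl}+U_f+U_p$ with
$$
|U_p(\tau)|\le C\,|\zz(U_{sl}(0))|\,|U_{sl}(0)|\,|U_f(0)|\,e^{-c\tau}.
$$

{\rm (B)} Let $\M$ be $\M^{cs}$, or $\M^s$ if it is $C^1$, or a whole neighbourhood of $0$. Assume that $\nabla\zz(0)$ does not vanish on the tangent space to $\M\cap\M^0$. Near the origin, the solutions on $\M$ have bounded derivative on bounded intervals if and only if
\begin{equation}\tag{T1}
\nabla\zz\cdot F\ge0\quad\text{on }\M\cap\Sg .
\end{equation}
In this case those that reach $\Sg$ can be continued as $C^r$ solutions of $\zz(U)\,dU/dt=F(U)$. Property {\rm(P)} holds on $\M$ if and only if {\rm(T1)} holds and
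\begin{equation}\tag{T2}
\nabla\zz\cdot f\ge0\quad\text{on }\M\cap\M^0\cap\Sg .
\end{equation}
\end{teo}

Thus assumptions 1, 3 and 4 are not needed for the manifolds or for the splitting, and in (A) the gradient of $\zz$ may even vanish. Assumption 4 is not needed for the regularity of the solutions either. The remaining hypothesis is implied by 1 and 2. Under transversality, it holds exactly when $dU/dt$ is bounded outside exponential layers (Proposition \ref{p:H}). Without it we still reduce (P) to a center manifold (Theorem \ref{t:red}), but we give no pointwise criterion there.

The examples in Section \ref{s:ex} show that $C^{r-1}$ cannot be replaced by $C^r$, that $c=\gamma$ is not allowed, and that the H\"older condition cannot be omitted. In particular $\M^s$ may fail to be $C^1$ when the data are only $C^2$, which is the regularity stated in the arXiv version of \cite{BS}.

As in \cite{BS}, we first construct slow manifolds inside $\M^0$ and then attach to them the fast stable fibres. The theory of these fibres is classical \cite{Fen,CLL}. We use them in the original coordinates, because a normal form would cost derivatives. Part (B) rests on a comparison of rates. Condition (T1), which is the usual condition for the forward invariance of $\{\zz\ge0\}$, forces $\zz$ to decay much more slowly than the fibres contract. The fast part of a solution therefore stays negligible after division by powers of $\zz$.

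Section \ref{s:hyp} contains the hypothesis, an application to viscous profiles and the examples. Section \ref{s:us} concerns the non singular equation \eqref{e:reg}. The main results are proved in Section \ref{s:main}.

\subsection{A toy model}\label{s:toy}
Take $U=(\zz,x,y)$ and
$$
\dot\zz=a(y)+\zz\,b(x),\qquad\dot x=0,\qquad\dot y=-y,\qquad a(0)=b(0)=0 .
$$
Here $\M^0=\{y=0\}$ and $f=(b(x),0,0)$. Conditions (T1) and (T2) read $a\ge0$ and $b\ge0$.

If $a=-y$ and $b=0$, then $\zz-y$ is constant. A solution with $y_0>\zz_0$ reaches $\Sg$ with $y\ne0$, and $dy/dt$ blows up.

If $a=0$ and $b=-x$, then $\zz=\zz_0-xt$ and $y=y_0(\zz/\zz_0)^{1/x}$. For $x>0$ the solution reaches $\Sg$. When $x<1/r$, however, setting $y=0$ afterwards gives a $C^r$ continuation.

If $a=y^2$ and $b=x^2$, then $\zz$ is non decreasing, so (P) holds although $\Sg$ is invariant neither for $F$ nor for $f$. Adding $\zz^3$ to $\dot\zz$ preserves (P) and leaves no equilibria outside $\Sg$.

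\section{Hypotheses}\label{s:hyp}
\subsection{The hypothesis on the singular ODE}
Let $A=DF(0)$. Let $\R^N=V^-\oplus V^0\oplus V^+$ be its splitting according to the sign of the real part of the eigenvalues, with projections $P^-,P^0,P^+$. A \emph{center manifold} is a local graph
$$
\M^0=\{H(x)=x+h(x):\ x\in V^0\},\qquad h(x)\in V^-\oplus V^+,\quad h\in C^r,\quad h(0)=0,\quad Dh(0)=0,
$$
to which $F$ is tangent. Center manifolds exist, and each contains all equilibria close to $0$ \cite{Van}.

\begin{hyp}
There are a center manifold $\M^0$ and a $C^{r-1}$ vector field $f$ tangent to it such that $F=\zz f$ on $\M^0$.
\end{hyp}

We write $\bar f=P^0f\circ H$ for $f$ in the coordinate $x$. Under (H),
\begin{equation}\label{e:trace}
A\nu=(\nabla\zz(0)\cdot\nu)\,f(0)\quad\text{for }\nu\in V^0,\qquad\nabla\zz(0)\cdot f(0)=0 .
\end{equation}
The second identity holds because its left hand side is the trace of $A|_{V^0}$.

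\begin{pro}\label{p:H}
Assume that $\nabla\zz(0)$ does not vanish on $V^0$. The following are equivalent.
\begin{enumerate}
\item[(a)] Hypothesis {\rm(H)} holds.
\item[(b)] For every center manifold $\M^0$, one has $F=0$ on $\M^0\cap\Sg$ near $0$.
\item[(c)] There are $\delta,\kappa,C>0$ such that every orbit $U:[0,\ell]\to B_\delta$ satisfies
$$
|F(U(\tau))|\le C\big(|\zz(U(\tau))|+e^{-\kappa\tau}+e^{-\kappa(\ell-\tau)}\big).
$$
\end{enumerate}
In this case every center manifold can be used in {\rm(H)}, and $\bar f\in C^{r-1,\alpha}$ if $F,\zz,h\in C^{r,\alpha}$.
\end{pro}

The proof is in Section \ref{s:proofH}. Statement (c) does not mention center manifolds. It says that the speed $|F|/|\zz|$ is bounded, up to terms that are exponentially small away from the ends of the orbit.

Assumptions 1 and 2 imply (H), since the tangent to $E$ lies in $V^0$. They also give $E\subseteq\M^0$, $f=0$ on $E$, and the transversality required in Theorem \ref{t:main}(B). Assumptions 3 and 4 then give (T1) and (T2) with equality.

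\subsubsection{The case of viscous profiles}
Consider the steady equations of a hyperbolic-parabolic system for $u=(u_1,u_2)\in\R^{n_1}\times\R^{n_2}$:
$$
\zz(u)\,m(u)\,u_1'+a(u)^Tu_2'=0,\qquad b(u)\,u_2''=a(u)\,u_1'+k(u,u')\,u_2' .
$$
The coefficients are smooth, $m$ and $b$ are symmetric and positive definite, $a$ has rank $n_1$, and $k$ is affine in $u'$. We assume $\zz(0)=0$ and $\nabla\zz(0)\ne0$. The Navier--Stokes equations in Eulerian coordinates have this form. There $u_1$ is the density, $u_2$ consists of the velocity and the temperature, $\zz$ is the velocity and $a=(p_\rho,0)^T$.

With $z=u_2'$ and $U=(u_1,u_2,z)$ we obtain \eqref{e:sing}, where
$$
F=\Big(-m^{-1}a^Tz,\ \ \zz z,\ \ b^{-1}\big[-a\,m^{-1}a^Tz+\hat k z\big]\Big).
$$
Here $\hat k(U)$ is $\zz k$ with $\zz u'$ replaced by $(-m^{-1}a^Tz,\zz z)$.

\begin{cor}
Hypothesis {\rm(H)} holds, and $f=0$ on the constant states $\{z=0\}$. Near the origin, all solutions have bounded derivative on bounded intervals if and only if $\nabla_{u_1}\zz=0$ on $\{\zz=0\}$. Property {\rm(P)} holds in a neighbourhood of $0$ if and only if, in addition, $\nabla_{u_2}\zz$ lies in the range of $a$ on $\{\zz=0\}$.
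\end{cor}

\begin{proof}
The matrix $A$ is block triangular. Its only non zero diagonal block is $-b^{-1}am^{-1}a^T$, which has $n_1$ negative eigenvalues, the others being zero. So $\M^0$ has codimension $n_1$. It contains the equilibria $\{z=0\}$, hence it is transversal to $\Sg$.

The set $Z=\{\zz=0,\ a^Tz=0\}$ is a manifold of equilibria of codimension $n_1+1$, so it coincides with $\M^0\cap\Sg$ near $0$. Proposition \ref{p:H} gives (H), and $f=0$ on $\{z=0\}$ by continuity.

On $\Sg$ we have $\nabla\zz\cdot F=-\nabla_{u_1}\zz\cdot m^{-1}a^Tz$. This is linear in $z$ and $m^{-1}a^T$ is onto, so (T1) means $\nabla_{u_1}\zz=0$ on $\Sg$. In that case $\nabla_{u_1}\zz=O(\zz)$, and hence $\nabla\zz\cdot f=\nabla_{u_2}\zz\cdot z$ on $Z$. So (T2) means $\nabla_{u_2}\zz\perp\ker a^T$. Now apply Theorem \ref{t:crit}.
\end{proof}

When both conditions hold, assumptions 1--4 are satisfied and (P) on $\M^{cs}$ and $\M^s$ is due to \cite{BS}. Compare also the structural hypotheses in \cite{BS3}.

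\subsection{Examples}\label{s:ex}
In all the examples $\zz$ is the first coordinate and $E$ is the $\zz$-axis.

\subsubsection{Hypothesis (H) cannot be removed}
The next two systems satisfy assumptions 1, 3 and 4.

For $\dot\zz=-3x\zz$, $\dot x=-x^2$ and $x_0>0$, we have $x=x_0(1+x_0\tau)^{-1}$ and $\zz=\zz_0(1+x_0\tau)^{-3}$. The solution breaks down at $T=\zz_0/(2x_0)$, and $dx/dt=-x^2/\zz$ blows up.

For $\dot\zz=0$, $\dot x=x^3-\zz x$, the solutions converging to $E$ fill the region $\{x^2<\zz\}$. This region has interior points but contains no half ball centered at $0$. So there is no uniformly stable manifold through $0$.

\subsubsection{The regularity is optimal}
Let $\theta\in\{0,1\}$ and consider
$$
\dot\zz=0,\qquad\dot x=-\zz x,\qquad\dot z=\zz\big(\theta z+G(\zz,x)\big),\qquad G(\zz,0)=0 .
$$
Assumptions 1--4 hold, with $\M^0=\R^3$. A solution converges to $E$ exactly when it lies on the graph
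$$
z=\varphi(\zz,x)=-\int_0^\infty e^{-\theta t}G(\zz,xe^{-t})\,dt .
$$
So $\M^s$ coincides with this graph for $\zz>0$. If $\theta=1$, so does $\M^{cs}$.

First take $\theta=1$ and $G=x^{r-1}\sqrt{x^2+\zz^2}$. By homogeneity, $F\in C^{r,1}$ and $f\in C^{r-1,1}$. But $\varphi(0^+,x)=-x^{r-1}|x|/(r+1)$, so neither manifold is $C^r$.

Next take $\theta=0$ and
$$
G=\frac{\zz^{r-1}x^2}{\varrho^2\,|\log\varrho^2|},\qquad\varrho^2=x^2+\zz^2 .
$$
The derivatives of $\zz G$ of order $j\le r$ are $O(\varrho^{r-j}/|\log\varrho|)$, so $F\in C^r$. Integration gives
$$
\varphi(\zz,x)=-\frac{\zz^{r-1}}2\,\log\frac{\log\zz^2}{\log(x^2+\zz^2)} .
$$
For fixed $x\ne0$ this is $o(\zz^{r-2})$ but not $O(\zz^{r-1})$ as $\zz\to0^+$. Hence $\M^s$ is not $C^{r-1}$ in any neighbourhood of $0$.

\subsubsection{The estimate on the interaction term is optimal}
For $\dot\zz=0$, $\dot x=-\zz x$, $\dot y=(x-1)y$ we have $\gamma=1$. The splitting of Proposition \ref{p:fib} is
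$$
U_{sl}=(\zz,x_0e^{-\zz\tau},0),\qquad U_f=(0,0,y_0e^{(x_0-1)\tau}),\qquad
|U_p|=|y_0|e^{-\tau}\Big|e^{x_0(1-e^{-\zz\tau})/\zz}-e^{x_0\tau}\Big| .
$$
If $x_0,y_0,\zz>0$, then $e^\tau|U_p|\to\infty$. Moreover $|U_p(1)|$ is comparable to $\zz x_0y_0$, and $\zz x_0=|F(U_{sl}(0))|$. So both the range of $c$ and the prefactor in \eqref{e:dec} are sharp.

\section{Uniformly stable manifolds}\label{s:us}
Neither $\zz$ nor (H) is used in this section. The results are versions of the stable foliation theorem \cite{Fen,CLL}, proved by the Lyapunov--Perron method. We include the proofs because we need the exact regularity and the estimate \eqref{e:dec}. Constants denoted by $C$ never depend on $\delta$.

\subsection{Notations and a preliminary result}
Let $L$ be a square matrix and $P$ its spectral projection for the eigenvalues with negative real part. Define $\gamma_L$ as we defined $\gamma$. Let $\Y_\beta$ be the space of continuous functions on $[0,\infty[$ with finite norm $\|w\|_\beta=\sup e^{\beta\tau}|w(\tau)|$. The operator
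$$
(K\phi)(\tau)=\int_0^\tau e^{L(\tau-s)}P\phi(s)\,ds-\int_\tau^\infty e^{L(\tau-s)}(I-P)\phi(s)\,ds
$$
is bounded on $\Y_\beta$, uniformly for $\beta$ in compact subsets of $]0,\gamma_L[$. For $\phi\in\Y_\beta$ and $y\in\mathrm{Ran}\,P$, the only solution in $\Y_\beta$ of $\dot w=Lw+\phi$, $Pw(0)=y$ is $e^{L\tau}y+K\phi$.

\begin{lem}\label{l:LP}
Fix an integer $k\ge1$, $\alpha\in\,]0,1]$ and $c,\eta>0$ with $c+\eta<\gamma_L$ and $2k\eta\le\alpha c$. There are $\ee_0,C_0>0$ with the following property. Let $R\in C^1$ have compact support and $|DR|\le\ee\le\ee_0$. For every continuous curve $X$ and every $y\in\mathrm{Ran}\,P$, the problem
$$
\dot w=Lw+R(X+w)-R(X),\qquad Pw(0)=y
$$
has a unique solution $w=w[X,y]$ in $\Y_c$. Moreover:
\begin{enumerate}
\item $\|w\|_{c+\eta}\le C_0|y|$ and $|w(0)-y|\le C_0\ee|y|$.
\item If $DR$ is Lipschitz, then $\|w[X,y]-w[\hat X,y]\|_c\le C|y|\sup_\tau e^{-\eta\tau}|X-\hat X|$.
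\item If $X=X(\tau;\xi)$ is continuous in $\tau$ and in a finite dimensional parameter $\xi$, then $w(0)$ is continuous in $(\xi,y)$. Suppose also that $R\in C^{k,\alpha}$ and that, for $1\le j\le k$, $D_\xi^jX$ is continuous and $O(e^{j\eta\tau})$ locally uniformly in $\xi$. Then $w(0)$ is $C^k$ in $(\xi,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\ee_0$ so that $\ee_0\|K\|\le1/2$ on $\Y_\beta$ for all $\beta\in[\alpha c/4,c+\eta]$. Then
$$
\mathcal Tw=e^{L\tau}y+K[R(X+w)-R(X)]
$$
contracts each of these nested spaces by the factor $1/2$. This gives existence, uniqueness and 1. Point 2 follows from 1, the contraction property and
$$
|R(X+w)-R(X)-R(\hat X+w)+R(\hat X)|\le\mathrm{Lip}(DR)\,|X-\hat X|\,|w| .
$$

For 3 we use an elementary fact:
\begin{center}
$(*)$ a bounded sequence in $\Y_{\alpha c/2}$ that converges locally uniformly converges in $\Y_{\alpha c/4}$.
\end{center}
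Let $\theta_n:[0,\infty[\,\to[0,1]$ be continuous, equal to $1$ on $[0,n]$ and to $0$ on $[n+1,\infty[$. Let $\mathcal T_n$ be $\mathcal T$ with the bracket multiplied by $\theta_n$, and let $w_n$ be its fixed point. It satisfies the bounds in 1.

Let $(\xi_n,y_n)\to(\xi,y)$. Evaluate $\mathcal T_n,w_n$ at $(\xi_n,y_n)$ and $\mathcal T,w$ at $(\xi,y)$. By $(*)$,
\begin{equation}\label{e:conv}
\|w_n-w\|_{\alpha c/4}\le2\|\mathcal T_nw-\mathcal Tw\|_{\alpha c/4}\to0 .
\end{equation}
The same argument without $\theta_n$ proves that $w(0)$ is continuous.

Under the additional assumptions $\mathcal T_n$ is $C^k$, since its nonlinear part involves only a compact time interval. By the implicit function theorem $w_n$ is $C^k$ in $(\xi,y)$. For $1\le j\le k$ its derivatives satisfy
\begin{equation}\label{e:der}
D^jw_n=D^j(e^{L\tau}y)+K\theta_n\big[DR(X+w_n)\,D^jw_n+\Sigma_{j,n}\big].
\end{equation}
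By the chain rule, $\Sigma_{j,n}$ is a sum of terms of two kinds, in each of which the orders of the factors add up to $j$:
\begin{itemize}
\item $D^iR(X+w_n)-D^iR(X)$, $i\le j$, applied to derivatives of $X$;
\item $D^iR(X+w_n)$, $2\le i\le j$, applied to derivatives of $X$ and $w_n$, with at least one factor $D^lw_n$, $1\le l<j$.
\end{itemize}
The first kind is $O(|w_n|^\alpha e^{j\eta\tau})=O(e^{(j\eta-\alpha c)\tau})$. The second kind obeys the same bound if $\|D^lw_n\|_{\alpha c-l\eta}\le C$ for $l<j$. Since $\alpha c-j\eta\in[\alpha c/2,c]$, equation \eqref{e:der} gives by induction $\|D^jw_n\|_{\alpha c-j\eta}\le C$, uniformly in $n$ and locally uniformly in the parameters.

We now prove by induction that $D^jw_n$, evaluated at $(\xi_n,y_n)$, converges in $\Y_{\alpha c/4}$. The case $j=0$ is \eqref{e:conv}. If the lower derivatives converge, then by $(*)$ the sequence $\theta_n\Sigma_{j,n}$ converges in $\Y_{\alpha c/4}$ to an element of $\Y_{\alpha c/2}$. The limit of the linear equation \eqref{e:der} has a unique solution in $\Y_{\alpha c/2}$, and the argument of \eqref{e:conv} shows that $D^jw_n$ converges to it.

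Thus $D^jw_n(0)$ converges along every convergent sequence of parameters, hence locally uniformly. The limit $w(0)$ is therefore $C^k$.
\end{proof}

\subsection{The uniformly stable manifold of a center manifold}
Fix a center manifold $\M^0$ and $c\in\,]0,\gamma[$. Choose $\eta>0$ such that
\begin{equation}\label{e:eta}
c+\eta<\gamma,\qquad2r\eta<c,\qquad\eta<\mathrm{Re}\,\lambda\ \text{ for every eigenvalue $\lambda$ of }A|_{V^+}.
\end{equation}
We use a scalar product for which $V^-,V^0,V^+$ are orthogonal and $|\langle Ax,x\rangle|\le\eta|x|^2/4$ on $V^0$.

Let $\chi$ be smooth, equal to $1$ on $B_1$ and to $0$ outside $B_2$. Set $R(U)=\chi(U/\rho)(F(U)-AU)$ and $\tilde F=A+R$, and replace $h$ by $\chi(\cdot/\rho)h$. Given a small $\ee$, we fix $\rho$ so that $|DR|,|Dh|\le\ee$. Nothing has changed in $B_\rho$.

For $\xi\in V^0$ let
$$
\dot x=P^0\tilde F(H(x)),\qquad x(0)=\xi,\qquad X(\tau;\xi)=H(x(\tau)).
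$$
If $\ee$ is small, Gronwall's lemma applied to this equation and to its variational equations gives, for $\tau\ge0$ and $1\le j\le r$,
\begin{equation}\label{e:X}
|X|\le C|\xi|e^{\eta\tau},\qquad|\dot X|\le C|\tilde F(X(0))|e^{\eta\tau},\qquad|D^j_\xi X|\le Ce^{j\eta\tau}.
\end{equation}
The curve $X$ need not be an orbit of $\tilde F$. Its defect is
$$
d:=\dot X-\tilde F(X)=Dh(x)P^0\tilde F(X)-Ah(x)-(I-P^0)R(X).
$$
Since $F$ is tangent to $\M^0$, and $|h(x)|\le\ee|x|$ and $|R(X)|\le\ee|X|$, we have
\begin{equation}\label{e:defect}
d=0\ \text{ when }|X|<\rho,\qquad|d|\le C_1\ee|X|\ \text{ always},
\end{equation}
with $C_1$ independent of $\ee$ and $\rho$.

Apply Lemma \ref{l:LP} with $L=A$, $k=r-1$ and $\alpha=1$. For $\xi\in V^0$ and $y\in V^-$ put
$$
w=w[X(\cdot;\xi),y],\qquad\Psi(\xi,y)=H(\xi)+w(0).
$$

\begin{pro}\label{p:fib}
If $\ee$ is small, the following holds for all sufficiently small $\delta$.
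\begin{enumerate}
\item The map $\Psi$ is $C^{r-1}$, $\Psi(\xi,0)=H(\xi)$, and $D\Psi(0)$ is the inclusion of $V^0\oplus V^-$. In particular $\Psi$ is an embedding near $0$. Also $|\xi+y|\le2|\Psi(\xi,y)|$ for all $\xi,y$.
\item Let $U$ be an orbit in $B_\delta$, defined on an interval containing $0$, with $U(0)=\Psi(\xi,y)$. On that interval $U=X+w=\Psi(x(\tau),P^-w(\tau))$, $|x|\le2\delta$, and $X$ is an orbit on $\M^0$.
\item Every orbit $U:[0,\infty[\,\to B_\delta$ starts at a point $\Psi(\xi,y)$.
\item For $\tau\ge0$ the orbit in 2 splits as $U=U_{sl}+U_f+U_p$. Here $U_{sl}=X$, and $U_f$ solves the equation frozen at $p=U_{sl}(0)$, namely $\dot U_f=F(p+U_f)-F(p)$, with $P^-U_f(0)=y$. One has
\begin{equation}\label{e:dec}
|U_f(\tau)|\le C|U_f(0)|e^{-c\tau},\qquad|U_p(\tau)|\le C\,|F(p)|\,|U_f(0)|\,e^{-c\tau}.
\end{equation}
\end{enumerate}
\end{pro}

\begin{proof}
\emph{Point 1.} The regularity follows from Lemma \ref{l:LP} and \eqref{e:X}. The differential is computed from $w[X,0]=0$ and $DR(0)=0$. The last inequality holds because $(P^0+P^-)\Psi(\xi,y)=\xi+y+O(\ee)(|\xi|+|y|)$.

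\emph{Point 2.} Extend $w$ to negative times by its equation, and set $\hat U=X+w$. By uniqueness, a time translate of $w$ is the solution attached to the corresponding translate of $X$. Hence $\hat U(\tau)=\Psi(x(\tau),P^-w(\tau))$ for all $\tau$. Moreover $d\hat U/d\tau=\tilde F(\hat U)+d$.

Whenever $|\hat U|<2\delta$, point 1 gives $|X|\le8\delta<\rho$. Then $d=0$, and both $X$ and $\hat U$ solve \eqref{e:reg}. By continuation $\hat U=U$.

\emph{Point 3.} The map $(P^0+P^-)\Psi$ is a local diffeomorphism. So we can choose $\xi,y=O(\delta)$ such that $\Delta=\hat U-U$ satisfies $(P^0+P^-)\Delta(0)=0$. We have $\dot\Delta=A\Delta+\phi$, where $\phi=R(\hat U)-R(U)+d$.

Since $|U|+|w|\le C\delta\le\rho/2$, the inequality $|X|\ge\rho$ implies $|X|\le2|\Delta|$. Hence \eqref{e:defect} gives $|\phi|\le(1+2C_1)\ee|\Delta|$ at all times. By \eqref{e:X}, $\Delta=O(e^{\eta\tau})$, and so by \eqref{e:eta}
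$$
\Delta(\tau)=\int_0^\tau e^{A(\tau-s)}(P^0+P^-)\phi\,ds-\int_\tau^\infty e^{A(\tau-s)}P^+\phi\,ds .
$$
The operator on the right is bounded for the norm $\sup e^{-\eta\tau}|\cdot|$, with a bound independent of $\ee$. For small $\ee$ this forces $\Delta=0$.

\emph{Point 4.} Let $U_f=w[p,y]$, where $p$ is regarded as a constant curve, and let $U_p=w-U_f$. By \eqref{e:X}, $|X(\tau)-p|\le C|F(p)|e^{\eta\tau}$. Now use points 1 and 2 of Lemma \ref{l:LP} and $|y|\le|U_f(0)|$.
\end{proof}

\begin{rem}
Under assumptions 1 and 2 one may instead freeze the equation at a point $p^*\in\M^0\cap\Sg$ with $|p-p^*|\le C|\zz(p)|$, in the spirit of \cite{BS}. Then $p^*+U_f$ is an orbit, and the same proof gives $|U_p|\le C|\zz(p)||U_f(0)|e^{-c\tau}$.
\end{rem}

\section{Invariant manifolds for the singular ODE}\label{s:main}
\subsection{Slow and fast dynamics}
Assume (H), and construct $\Psi$ from the center manifold in (H). Let $U=X+w$ be an orbit as in point 2 of Proposition \ref{p:fib}. Let $\bar v$ solve the non singular equation $d\bar v/ds=\bar f(\bar v)$ with $\bar v(0)=\xi$. We call $v=H(\bar v)$ the \emph{slow solution} associated with $U$. Since $\dot x=\zz(X)\bar f(x)$,
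\begin{equation}\label{e:sigma}
X(\tau)=v(\sigma(\tau)),\qquad\sigma(\tau)=\int_0^\tau\zz(X)\,d\tau'.
\end{equation}
The true time is $t(\tau)=\int_0^\tau\zz(U)\,d\tau'$. For $\tau\ge0$ we have
\begin{equation}\label{e:clock}
|U-X|\le C|y|e^{-c\tau},\qquad|t(\tau)-\sigma(\tau)|\le C|y|\le C\delta .
\end{equation}
Finally $d\zz(X)/d\tau=\zz(X)\,\nabla\zz\cdot f(X)$. By \eqref{e:trace}, $|\nabla\zz\cdot f(X)|\le\eta$ if $\delta$ is small. So $\zz(X)$ has constant sign, and
\begin{equation}\label{e:slowz}
|\zz(X(\tau))|\ge|\zz(X(0))|e^{-\eta\tau}\qquad(\tau\ge0).
\end{equation}

\subsection{The center stable and the uniformly stable manifold}
When $f(0)=0$, set $\Lambda=D\bar f(0)$. Let $V^0=W^-\oplus W^0\oplus W^+$ be its splitting according to the sign of the real part of the eigenvalues.

\begin{teo}\label{t:man}
Assume {\rm(H)}. If $f(0)\ne0$ and $\delta$ is small, there is no solution $U:[0,\infty[\,\to B_\delta$.

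If $f(0)=0$, fix $c\in\,]0,\gamma[$, $\mu\in\,]0,\gamma_\Lambda[$, and a $C^{r-1}$ manifold $E\subseteq\M^0$ through $0$ on which $f=0$. For small $\delta$ there are sets $\M^s\subseteq\M^{cs}\subseteq B_\delta$ with the following properties.
\begin{enumerate}
\item An orbit in $B_\delta$ that meets one of these sets lies on it.
\item $\M^{cs}$ is a $C^{r-1}$ manifold tangent at $0$ to $V^-\oplus W^-\oplus W^0$. The set $\M^s$ is a topological manifold with the dimension of $V^-\oplus W^-\oplus T_0E$. If $\bar f\in C^{r-1,\alpha}$ for some $\alpha>0$, it is $C^{r-1}$ and tangent to that space.
\item For every solution $U:[0,T[\,\to\M^s$ there is $q\in E$ with $|q|\le C|U(0)|$ and
$$|U(t)-q|\le C|U(0)-q|e^{-\mu t}.$$
\item Every solution $U:[0,\infty[\,\to B_\delta$ lies on $\M^{cs}$. It lies on $\M^s$ if and only if $|U(t)-q|=O(e^{-\mu t})$ for some $q\in E$.
\item Every orbit on $\M^{cs}$ splits as in \eqref{e:dec}, and $|F(p)|\le C|\zz(p)|\,|p|$.
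\end{enumerate}
\end{teo}

\begin{proof}
\emph{Step 1: global solutions.} Let $U:[0,\infty[\,\to B_\delta$ be a solution. Since $\zz$ is bounded, $\tau\to\infty$ as $t\to\infty$. By Proposition \ref{p:fib}, $U(0)=\Psi(\xi,y)$. By \eqref{e:clock}, $\sigma\to\infty$, and so
\begin{equation}\label{e:stay}
|\bar v(s)|\le2\delta\qquad\text{for all }s\ge0 .
\end{equation}
If $f(0)\ne0$, some linear functional of $\bar f$ is at least $1$ near $0$, which contradicts \eqref{e:stay}. From now on $f(0)=0$.

\emph{Step 2: the slow center stable manifold.} We apply the center stable manifold theorem \cite{Kel,Van} to $\bar f\in C^{r-1}$. It gives a ball $B'\subset V^0$ centered at $0$ and a $C^{r-1}$ manifold $M^{cs}\subseteq B'$, tangent to $W^-\oplus W^0$ at $0$, with two properties. A trajectory in $B'$ that meets $M^{cs}$ lies on it. Every trajectory that stays in $B'$ for all $s\ge0$ lies on it.

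\emph{Step 3: the slow uniformly stable manifold.} Cut off the nonlinear part of $\bar f$ as in Section \ref{s:us}, and call the resulting field $\hat f$. Let $\bar E$ be a small neighbourhood of $0$ in $P^0E$, on which $\hat f=\bar f=0$. Apply Lemma \ref{l:LP} with $L=\Lambda$, $k=r-1$, $\mu$ in place of $c$, a small auxiliary $\eta$, and the constant curves $\bar q\in\bar E$. Set
$$
\psi(\bar q,z)=\bar q+w[\bar q,z](0),\quad z\in W^-,\qquad M^s=\psi(\bar E\times W^-).
$$
The set $\psi(\bar q,W^-)$ consists exactly of the points whose $\hat f$-trajectory is $\bar q+O(e^{-\mu s})$. Hence $M^s$ is invariant for $\hat f$, and $\psi$ is injective.

We have $|\psi-\bar q-z|\le C_0\ee|z|$ and $T_0E\subseteq W^0$. Thus $|\bar q|+|z|\le C|\psi(\bar q,z)|$, provided $\ee$ and $\bar E$ are small. Being continuous, $\psi$ is then a homeomorphism onto $M^s$ near $0$. In the H\"older case it is a $C^{r-1}$ embedding, and its differential at $0$ is the inclusion of $T_0E\oplus W^-$.

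For small $\xi=\psi(\bar q,z)$, Lemma \ref{l:LP} gives
\begin{equation}\label{e:slowdec}
|\bar v(s)-\bar q|\le C|\xi-\bar q|e^{-\mu s}\qquad(s\ge-1),
\end{equation}
where Gronwall's lemma is used on $[-1,0]$. In particular $\bar v$ stays in $B'$, so $M^s\subseteq M^{cs}$ near $0$.

\emph{Step 4: conclusion.} Define
$$
\M^{cs}=\Psi(M^{cs}\times V^-)\cap B_\delta,\qquad\M^s=\Psi(M^s\times V^-)\cap B_\delta .
$$
Properties 1, 2 and 5 follow from Proposition \ref{p:fib} and \eqref{e:sigma}.

For 3, let $q=H(\bar q)$. Projecting $U(0)-q$ on $V^0\oplus V^-$ shows that $|\xi-\bar q|+|y|\le C|U(0)-q|$. Since $t\le C\delta\tau$, we have $e^{-c\tau}\le e^{-\mu t}$ for small $\delta$. Now combine \eqref{e:sigma}, \eqref{e:clock} and \eqref{e:slowdec}.

For 4, \eqref{e:stay} gives $\xi\in M^{cs}$. If $U-q=O(e^{-\mu t})$, then \eqref{e:clock} and $e^{-c\tau}\le e^{-\mu t}$ give $\bar v(s)-P^0q=O(e^{-\mu s})$. Hence $\xi\in M^s$. The converse is 3.
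\end{proof}

\subsection{Solutions that reach the singular set}
We first list the ways in which a solution can break down. Here $f(0)$ and $\nabla\zz(0)$ are arbitrary.

\begin{pro}\label{p:tri}
Assume {\rm(H)} and let $\delta$ be small. If a solution $U:[0,T[\,\to B_\delta$ breaks down, exactly one of the following occurs.
\begin{enumerate}
\item[(I)] $U$ converges to a point of $\Sg$ where $F\ne0$, and $|dU/dt|\to\infty$.
\item[(II)] $U(0)=\Psi(\xi,y)$, the point $H(\xi)$ is an equilibrium in $\Sg$, and $U-H(\xi)=O(e^{-c\tau})$ as $\tau\to\infty$.
\item[(III)] $U(0)=\Psi(\xi,y)$ with $\zz(H(\xi))>0$, and the slow solution $v$ first reaches $\Sg$ at a finite time $s^*$. Setting $U(t)=v(s^*+t-T)$ for $t\ge T$ extends $U$ to a $C^r$ solution of $\zz(U)\,dU/dt=F(U)$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\tau^*=\int_0^Tdt/\zz(U)$. If $\tau^*<\infty$, the orbit has a limit as $\tau\to\tau^*$, which lies in $\Sg$. A non constant orbit cannot reach an equilibrium at a finite $\tau$, so (I) holds.

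Let $\tau^*=\infty$. By Proposition \ref{p:fib}, $U=X+w$. If $\zz(X(0))<0$, then \eqref{e:clock}, \eqref{e:slowz} and $\eta<c$ would give $\zz(U)<0$ for large $\tau$. If $\zz(X(0))=0$, then $X$ is an equilibrium by (H), and (II) holds.

There remains the case $\zz(X(0))>0$. Then $\sigma$ increases to a limit $s^*$, which is finite by \eqref{e:clock}. So $X\to v(s^*)$. As $\zz(X)$ is integrable, $\zz(v(s^*))=0$.

Every solution of \eqref{e:sing} satisfies, for $1\le j\le r$,
$$
\frac{d^jU}{dt^j}=\frac{Q_j(U)}{\zz(U)^{2j-1}},\qquad Q_1=F,\qquad Q_{j+1}=\zz\,DQ_j\,F-(2j-1)(\nabla\zz\cdot F)\,Q_j,
$$
and $Q_j\in C^{r-j+1}\subseteq C^1$. This applies to $U$, and also to $v$ on $[0,s^*[$.

The gradient of $Q_j/\zz^{2j-1}$ is $O(\zz^{-2j})$. For large $\tau$, \eqref{e:clock} and \eqref{e:slowz} show that $\zz\ge\frac12\zz(X(0))e^{-\eta\tau}$ on the segment joining $U(\tau)$ to $X(\tau)$. Therefore
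$$
\frac{d^jU}{dt^j}(t(\tau))-\frac{d^jv}{ds^j}(\sigma(\tau))=O\big(e^{(2j\eta-c)\tau}\big),
$$
which tends to $0$ by \eqref{e:eta}. Since $\bar f\in C^{r-1}$, the curve $v$ is $C^r$ across $s^*$. So the derivatives of $U$ of order $0,\dots,r$ converge, as $t\to T$, to those of $v$ at $s^*$. Finally $\zz(v)\,dv/ds=F(v)$ by (H).
\end{proof}

The next lemma does not use (H).

\begin{lem}\label{l:T1}
Let $\M$ be a $C^1$ manifold through $0$, invariant in $B_\delta$, such that $\nabla\zz(0)$ does not vanish on $T_0\M$.
\begin{enumerate}
\item If {\rm(T1)} fails at some point, a solution on $\M$ breaks down as in {\rm(I)}.
\item If {\rm(T1)} holds, then $\nabla\zz(0)A=\lambda\nabla\zz(0)$ on $T_0\M$ for some $\lambda\in\R$. After $\delta$ is reduced, every orbit on $\M$ with $\zz(U(0))>0$ satisfies
\begin{equation}\label{e:low}
\zz(U(\tau))\ge\zz(U(0))\,e^{(\lambda-\eta)\tau}\qquad(\tau\ge0).
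\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $g=\nabla\zz\cdot F\in C^1$. If $g(p)<0$ at $p\in\M\cap\Sg$, the orbit through $p$ has $\zz>0$ for small negative times. This proves 1.

If (T1) holds, $g$ attains its minimum over $\M\cap\Sg$ at $0$. So $\nabla g(0)=\nabla\zz(0)A$ is a multiple $\lambda\nabla\zz(0)$ of $\nabla\zz(0)$ on $T_0\M$. Take $C^1$ coordinates on $\M$, the first of which is $\zz$. Then $\partial_\zz g\ge\lambda-\eta$ near $0$, and integration from $\zz=0$ gives $g\ge(\lambda-\eta)\zz$ for $\zz\ge0$. Since $d\zz(U)/d\tau=g(U)$, we obtain \eqref{e:low}.
\end{proof}

In the next two theorems, each property is understood to hold for all sufficiently small $\delta$.

\begin{teo}\label{t:crit}
Assume {\rm(H)}. Let $\M$ be $B_\delta$, or $\M^{cs}$, or $\M^s$ in the H\"older case. Set $M=\M\cap\M^0$, and assume that $\nabla\zz(0)$ does not vanish on $T_0M$.
\begin{enumerate}
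\item The following are equivalent:
\begin{enumerate}
\item {\rm(T1)} holds;
\item every solution $U:[0,T[\,\to\M$ with $T<\infty$ has bounded derivative;
\item every solution on $\M$ that breaks down is of type {\rm(III)}, and so has a $C^r$ continuation.
\end{enumerate}
\item {\rm(P)} holds on $\M$ if and only if {\rm(T1)} and {\rm(T2)} hold.
\end{enumerate}
\end{teo}

\begin{proof}
Since $\Psi$ is injective near $0$, the set $M$ coincides there with $\M^0$, $H(M^{cs})$ or $H(M^s)$ respectively. It is thus a $C^1$ manifold, locally invariant for $f$. It contains the slow solutions associated with the orbits on $\M$.

Clearly (c) implies (b), and (b) implies (a) by Lemma \ref{l:T1}. Assume (a). Choose $\nu\in T_0M\subseteq V^0$ with $\nabla\zz(0)\cdot\nu=1$. By \eqref{e:trace}, $\lambda=\nabla\zz(0)\cdot A\nu=0$. So \eqref{e:low} gives $\zz(U(\tau))\ge\zz(U(0))e^{-\eta\tau}$. This excludes (I), where $\zz$ vanishes at a finite $\tau$. It also excludes (II), where $\zz(U)=O(e^{-c\tau})$. Hence (c) holds.

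Assume (T1) and (T2). The function $\nabla\zz\cdot f$ is $C^1$, and $\zz$ is a coordinate on $M$. So (T2) gives $\nabla\zz\cdot f\ge-C\zz$ on $M\cap\{\zz\ge0\}$ near $0$. Then $\zz(v(s))\ge\zz(v(0))e^{-Cs}$ for slow solutions with $\zz(v(0))>0$. This excludes (III) as well, and (P) holds.

Conversely, (P) implies (T1) by Lemma \ref{l:T1}. If $\nabla\zz\cdot f<0$ at a point of $M\cap\Sg$, the trajectory of $f$ through that point has $\zz>0$ for small negative times. It is then a solution on $\M$ that breaks down.
\end{proof}

\begin{rem}
By point 3 of Theorem \ref{t:man}, a solution on $\M^s$ with $|U(0)|\le\delta/C$ cannot leave $B_\delta$. Under (T1) and (T2) it is therefore global and converges to $E$. Under (T1) alone, its $C^r$ continuation is global and converges to $E$ at the same rate, by \eqref{e:clock} and \eqref{e:slowdec}.

Under assumptions 1--4, Theorem \ref{t:crit} gives (P) on all of $B_\delta$ for $C^2$ data. In particular (P) holds on $\M^s$ even when this manifold is not $C^1$.
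\end{rem}

Without (H), property (P) is still decided by (T1) and a center manifold.

\begin{teo}\label{t:red}
Assume only that $\nabla\zz(0)\ne0$, and let $\M^0$ be any center manifold. Then {\rm(P)} holds on $B_\delta$ if and only if {\rm(T1)} holds on $B_\delta$ and the number $\lambda$ of Lemma \ref{l:T1} satisfies one of the following:
\begin{itemize}
\item $\lambda>0$;
\item $\lambda=0$, and {\rm(P)} holds on $\M^0\cap B_\delta$.
\end{itemize}
\end{teo}

\begin{proof}
By Lemma \ref{l:T1} we may assume (T1), so $\nabla\zz(0)$ is a left eigenvector of $A$ with eigenvalue $\lambda$.

If $\lambda>0$, then $\lambda>\eta$ by \eqref{e:eta}, and \eqref{e:low} gives (P).

If $\lambda<0$, then $\nabla\zz(0)$ does not vanish on $V^-$. So the stable manifold $\Psi(0,V^-)$ contains points with $\zz>0$ arbitrarily close to $0$. On their orbits $\zz$ is positive, by \eqref{e:low}, and decays exponentially in $\tau$. These solutions break down.

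Let $\lambda=0$. It is clear that (P) on $B_\delta$ implies (P) on $\M^0\cap B_\delta$. Conversely, let $U$ break down. By \eqref{e:low} its orbit is defined for all $\tau\ge0$, so $U=X+w$ by Proposition \ref{p:fib}. For large $\tau$,
$$
\zz(X)\ge\zz(U(0))e^{-\eta\tau}-Ce^{-c\tau}>0 .
$$
Moreover $\zz(X)$ is integrable in $\tau$, because $\zz(U)$ and $w$ are. So a tail of $X$ is a solution on $\M^0\cap B_{4\delta}$ that breaks down.
\end{proof}

\subsection{Proof of Proposition \ref{p:H}}\label{s:proofH}
\emph{(b) implies (a).} Fix any center manifold. The function $\zz\circ H$ can be taken as a $C^r$ coordinate on $V^0$, and $P^0F\circ H$ vanishes where it vanishes. By Taylor's formula with integral remainder, the quotient $\bar f$ is $C^{r-1}$. It is $C^{r-1,\alpha}$ if $F,\zz,h\in C^{r,\alpha}$. Take $f\circ H=DH\,\bar f$.

\emph{(a) implies (c).} Write $U=H(x)+y$, with $x=P^0U$ and $y\in V^-\oplus V^+$. Then
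$$
\dot y=(I-DH(x)P^0)\,F(H(x)+y).
$$
The right hand side vanishes for $y=0$, and its $y$-derivative is continuous and equals $A$ at the origin. So, given $\ee>0$, we have $|\dot y-Ay|\le\ee|y|$ in $B_\delta$ for small $\delta$.

Let $\kappa>0$ be less than $|\mathrm{Re}\,\lambda|$ for all eigenvalues $\lambda$ of $A$ on $V^-\oplus V^+$. The weight $\omega(\tau)=e^{-\kappa\tau}+e^{-\kappa(\ell-\tau)}$ satisfies $\omega(s)\le e^{\kappa|s-\tau|}\omega(\tau)$. Apply variation of constants to $P^-y$ from $0$ and to $P^+y$ from $\ell$. This gives
$$
\sup|y|/\omega\le C+C\ee\sup|y|/\omega,
$$
with $C$ independent of $\ell$ and $\ee$. Thus $|y|\le C\omega$ if $\ee$ is small. By (H),
$$
|F(U)|\le C|\zz(H(x))|+C|y|\le C|\zz(U)|+C\omega .
$$

\emph{(c) implies (b).} Fix any center manifold. Choose a scalar product with $|\langle Ax,x\rangle|\le\kappa|x|^2/4$ on $V^0$, and reduce $\delta$. The variational equation then gives $|\dot X(\tau)|\le C|\dot X(0)|e^{\kappa|\tau|/2}$ for orbits $X$ on $\M^0\cap B_\delta$.

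Let $X(0)=p\in\M^0\cap\Sg$ with $|p|<\delta/2$, and suppose that $m=|F(p)|>0$. As long as $X$ stays in $B_\delta$, we have $|X(\tau)-p|\le C_2me^{\kappa|\tau|/2}$. Define $\ell$ by $e^{\kappa\ell/2}=\delta/(2C_2m)$. For $p$ close to $0$ we have $\ell>0$, and $X$ stays in $B_\delta$ on $[-\ell,\ell]$. Applying (c) at the midpoint of this interval gives
$$
m\le2Ce^{-\kappa\ell}=8C\,C_2^2\,\delta^{-2}m^2 .
$$
This is impossible when $m$ is small. Hence $F(p)=0$ for all $p\in\M^0\cap\Sg$ close to $0$. \qed

\end{document}
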